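\documentclass[oribibl]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{algo}{Algorithm}
\newcommand{\mF}{{\cal F}}
\newcommand{\mE}{{\cal E}}
\newcommand{\mO}{{\cal O}}
\newcommand{\far}{\mathit{far}}
\newcommand{\miss}{\mathit{miss}}

\begin{document}

\title{\Large On Finding Smallest Lekkerkerker-Boland Subgraphs and Tucker Submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lindzey and McConnell showed that a minimal obstruction to being an interval graph, or
to the consecutive-ones property, can be found in linear time.  We show that a
{\em smallest} non-interval induced subgraph of a chordal graph can be found in linear
time, answering a question of Cao, Li and Wu.  In an arbitrary graph, we find in linear
time one that is smallest or has at most seven vertices.  In an arbitrary matrix, we
find in linear time a Tucker submatrix that has the fewest rows or has four rows.
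Lowering either constant would give a linear-time algorithm for detecting triangles.
\end{abstract}

\section{Introduction}

An {\em interval graph} is a graph whose vertices can be represented by intervals of the
line, with two vertices adjacent exactly when their intervals meet.  A 0-1 matrix $M$
has the {\em consecutive-ones property} if some ordering of its columns brings the 1's
of each row together.  We write $size(M)$ for its total number of rows, columns and 1's.
The two notions are linked by the {\em clique matrix} of a graph, the incidence matrix
of its vertices (rows) and maximal cliques (columns): interval graphs are exactly the
graphs for which this matrix has the consecutive-ones property~\cite{Gol80}.

The minimal obstructions are known in both settings.  They are the {\em LB graphs} of
Lekkerkerker and Boland~\cite{LB62} and the {\em Tucker matrices}~\cite{Tuck72}.
Lindzey and McConnell~\cite{LM13,LM16} showed how to find one of either kind in linear
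time, and Cao, Li and Wu~\cite{CLW26} recently obtained an LB subgraph from three
lexicographic breadth-first searches.  These algorithms guarantee only that the
obstruction is minimal under inclusion.

Finding a smallest obstruction has been much more expensive.  Algorithms for a Tucker
submatrix with the fewest rows plus columns were given by Dom, Guo and
Niedermeier~\cite{DGN10}, by Blin, Rizzi and Vialette~\cite{BRV12}, and by Ma\v{n}uch
and Rafiey~\cite{MR14}, whose bound is $O(ce(c^2+e))$ for $c$ columns and $e$ ones.
Cao~\cite{Cao16} observed that finding a smallest LB subgraph of an arbitrary graph is
at least as hard as detecting a triangle.  The reduction uses chordless cycles, and Cao,
Li and Wu~\cite[Section 8]{CLW26} ask whether linear time is possible for chordal graphs.

Let $\tau(M)$ be the least number of rows in a Tucker submatrix of $M$, and let
$\lambda(G)$ be the least number of vertices in an LB subgraph of $G$.  These are
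infinite if there is no obstruction.  In this paper we give deterministic linear-time
algorithms that, when there is an obstruction, find the following:
\begin{itemize}
\item in any matrix, a Tucker submatrix with at most $\max\{\tau(M),4\}$ rows
(Theorem~\ref{thm:matrix});
\item in any chordal graph, an LB subgraph with exactly $\lambda(G)$ vertices
(Theorem~\ref{thm:chordal});
\item in any graph, an LB subgraph with at most $\max\{\lambda(G),7\}$ vertices
(Theorem~\ref{thm:general}).
\end{itemize}
This strengthens both results of~\cite{LM13,LM16} within the same time bound, and
answers the question of~\cite{CLW26}.  When $\tau(M)\geq 5$, our submatrix is also within
one of the minimum number of rows plus columns, since a Tucker matrix with $k\geq5$ rows
has $k$ or $k+1$ columns.

The constants 4 and 7 are best possible unless triangles can be detected in linear time.
The vertex-edge incidence matrix of a graph $H$ has $\tau\leq3$ exactly when $H$ has a
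triangle, and the graph obtained by subdividing every edge of $H$ has $\lambda\leq6$
exactly when $H$ has a triangle~\cite{Cao16,CLW26}.

Our method rests on the structure of matrices in which every four rows have the
consecutive-ones property.  After certain columns are set aside, each overlap component
of such a matrix can be laid out on a circle, and its obstructions correspond to ways of
covering the circle, or part of it, with arcs.  The closest earlier work is Cao's
decomposition of prime graphs that lack small LB subgraphs~\cite{Cao16}, which suggested
this picture.  We use his theorem for Theorem~\ref{thm:general} only.

\section{Preliminaries}

A graph has $n$ vertices and $m$ edges, and time bounds are for the word RAM.  A
{\em hole} is a chordless cycle on at least four vertices, and a {\em chordal} graph is
one without holes.  In linear time we can find a hole~\cite{TY85}, or else the clique
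matrix, of size $O(n+m)$, together with a {\em clique tree}~\cite{RTL76,BP93}.  This is a
tree on the maximal cliques in which those containing any given vertex form a subtree.
Every LB graph other than a hole has three simplicial vertices, and every LB graph other
than $C_4$ is {\em prime}, that is, it has no nontrivial module~\cite{LB62,Cao16}.

We identify a row with the set of columns where it has a 1.  The {\em degree} of a column
is the number of rows containing it, and $M[X]$ is the restriction of $M$ to the columns
in $X$.  A {\em conflict} is a set of rows without the consecutive-ones property.
Tucker~\cite{Tuck72} proved that a set of rows is a conflict if and only if it has one of
the following as a submatrix, up to the order of rows and columns.
\begin{itemize}
\item $M_I(k)$, $k\geq3$: the rows $\{h_i,h_{i+1}\}$, with indices modulo $k$.
\item $M_{II}(p+3)$, $p\geq1$: the rows $P_i=\{c_i,c_{i+1}\}$ for $0\leq i\leq p$, together
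with $Y=\{z,c_1,\ldots,c_{p+1}\}$ and $Z=\{z,c_0,\ldots,c_p\}$.
\item $M_{III}(p+2)$, $p\geq1$: the same rows $P_i$, together with the single row
$Y=Z=\{z,c_1,\ldots,c_p\}$.
\item $M_{IV}$: the rows $\{1,2\},\{3,4\},\{5,6\},\{2,4,6\}$.
\item $M_V$: the rows $\{1,2\},\{3,4\},\{1,2,3,4\},\{1,4,5\}$.
\end{itemize}
Thus $\tau(M)$ is the size of a smallest conflict.

\begin{definition}
Two rows {\em overlap} if they meet and neither contains the other.  This relation
defines the {\em overlap graph} on the rows.  A {\em Venn class} of a set of rows is a
maximal set of columns that lie in the same nonempty subset of these rows.  A
{\em circular-ones ordering} is a cyclic order of the columns in which each row is a run.
\end{definition}

\begin{lemma}\label{lem:known}
Each of the following can be found in linear time, if it exists: a consecutive-ones or
circular-ones ordering~\cite{BL76}; a spanning forest of the overlap
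graph~\cite{Dahl00,McC04,CHL08}; a Tucker submatrix or an LB subgraph~\cite{LM16}.
\end{lemma}

\begin{lemma}\label{lem:unique}~\cite{MPT98}
If a set of rows has a connected overlap graph, then in its consecutive-ones orderings
each Venn class is consecutive, and the order of the classes is unique up to reversal.
\end{lemma}

In a circular-ones ordering, a row {\em spans} the gaps between successive columns of its
run.

\begin{lemma}\label{lem:cover}
Suppose that no two rows together contain all columns of a circular-ones ordering.  A
minimal set of rows that spans every gap is the row set of an $M_I(j)$, and two of these
rows meet only if they are consecutive in it.
\end{lemma}
\begin{proof}
No column lies in three of the rows, as one of the three would be redundant.  So the last
column of each row lies in exactly one other row, its successor, which spans the next gap.
A cycle of successors spans every gap, so it includes all $j\geq3$ rows.  Their last
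columns give $M_I(j)$.  If two runs meet, one contains the last column of the other. \qed
\end{proof}

\section{Comparing columns, and finding a small obstruction given a test for one}

We need two general tools.  The first is the jumping technique of Landau and
Vishkin~\cite{LV88}.  The second is a weighted form of a standard reduction from search
to decision.

\begin{lemma}\label{lem:diff}
Fix an order of the rows of $M$.  After $O(size(M))$ preprocessing, the rows containing
exactly one of two given columns can be listed in that order, with $O(1)$ delay.
\end{lemma}
\begin{proof}
Write each column as the sorted string of its rows.  A suffix tree with lowest common
ancestor queries gives the longest common prefix of any two suffixes of these strings in
$O(1)$ time~\cite{Far97,HT84}.  Merge the two strings, using one query to skip each common
stretch. \qed
\end{proof}

\begin{lemma}\label{lem:search}
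If $\tau(M)\leq4$ can be tested in linear time, then a conflict of at most four rows can
be found in linear time when there is one.  The same holds for the test $\lambda(G)\leq6$
on chordal graphs and non-interval induced subgraphs on at most six vertices.
\end{lemma}
\begin{proof}
Let $c=5$ for matrices and $c=7$ for graphs.  Give a row $R$ weight $|R|+1$ and a vertex
$v$ weight $\deg(v)+1$.  We keep a list $X$ of rows or vertices, in decreasing order of
weight, that contains an obstruction with fewer than $c$ members.  With it we keep the
induced subgraph, or the submatrix without zero or repeated columns.  This instance has
size $O(1+\Phi)$, where $\Phi$ is the weight of all but the first $c$ members of $X$.

While $|X|\geq c$, divide $X$ into $c$ classes by position modulo $c$.  Some class can be
deleted without losing the obstruction, and $c$ tests identify one.  To see the effect on
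$\Phi$, cut $X$ into successive groups $B_1,B_2,\ldots$ of $c$ members.  The first member
of $B_2$ is deleted or moves into the first $c$ positions, so $\Phi$ falls by at least
$w(B_2)/c$, where $w$ denotes weight.  The deleted member of $B_j$ weighs at least
$w(B_{j+1})/c$, so $\Phi$ also falls by at least $\sum_{j\geq3}w(B_j)/c$.  Hence it falls
by at least $\Phi/(2c)$, and the total time is linear. \qed
\end{proof}

\section{Finding Smallest Tucker Submatrices}

Every Tucker matrix has a connected overlap graph.  We may therefore delete repeated rows
and treat each overlap component with at least two rows as a separate matrix, deleting
its zero and repeated columns.  Call such a matrix {\em reduced}.  The reduced matrices
have linear total size, and are found in linear time by Lemma~\ref{lem:known} and radix
sorting.

Let $M$ be reduced.  Order its rows by cardinality, breaking ties arbitrarily.  We write
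$R\prec S$, and call $S$ {\em larger}, if $S$ comes later.  A row is never contained in a
smaller one.  We call $M$ {\em locally consecutive} if $\tau(M)\geq5$.

\subsection{Matrices in which every four rows have the consecutive-ones property}
\label{sect:structure}

Throughout this subsection, $M$ is reduced and locally consecutive.

\begin{definition}
An {\em arch} is an instance of $M_{II}$ or $M_{III}$ in $M$, labeled as above.  Its
{\em apex} is $z$, its {\em base} is $c_0,\ldots,c_{p+1}$, and its {\em length} is $p$.
A {\em core column} is one that is not the apex of any arch.  Let $C$ be the set of core
columns.
\end{definition}

Every arch has $p\geq2$.  Reversing the base exchanges the roles of $Y$ and $Z$.  Say that
some rows {\em force} a sequence of columns if it appears, forward or backward, in each of
their consecutive-ones orderings.  If $R$ and $S$ overlap, each column of $R\cap S$ lies
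between $R\setminus S$ and $S\setminus R$.  This gives the following.
\begin{description}
\item[(F1)] In an $M_{III}$, the rows $P_0,Y,P_p$ force $(c_0,c_1,z,c_p,c_{p+1})$.
\item[(F2)] In an $M_{II}$, the rows $P_0,Y,Z$ force $(c_0,c_1,z,c_{p+1})$, and
$P_p,Y,Z$ force $(c_0,z,c_p,c_{p+1})$.
\item[(F3)] In any arch, $P_0,P_1,Y$ force $(c_0,c_1,c_2,z)$.
\item[(F4)] Rows $A,B,D$ whose restrictions to four columns $u,x,y,v$ are $\{u,x\}$,
$\{x,y\}$, $\{y,v\}$ force $(u,x,y,v)$.
\end{description}
Each statement involves only three rows, so any fourth row is consecutive in some ordering
that has the forced sequence.  In (F4), for example, a row containing $u$ and $v$ must
contain $B$, and a row that meets $B$ and omits $u$ and $v$ must lie in $A\cup B\cup D$.

\begin{lemma}\label{lem:arch}
The following hold for every arch and every row $S$.
\begin{enumerate}
\item[(a)] If $S$ contains $c_1$ and $c_p$ but not $z$, then $S$ omits $c_0$ and
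$c_{p+1}$, and $S$ is a subset of every row that contains $z,c_1,\ldots,c_p$.
\item[(b)] If $S$ contains $z$ and a base column, but not all of $c_1,\ldots,c_p$, then
$z$ is the apex of a shorter arch whose base is part of the given one.
\item[(c)] If $S$ contains $z$ and no base column, then $S\subseteq Y\cap Z$, and $S$
meets no $P_i$.  Thus any column of $S$ can replace $z$ as the apex.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (F1), the arch is an $M_{II}$.  The first sequence of (F2) shows that
$c_{p+1}\notin S$, and the second that $c_0\notin S$.  The first then puts $S$ between
$c_0$ and $z$, so $S\subseteq Z$.  Likewise $S\subseteq Y$.  Now let $R$ contain
$z,c_1,\ldots,c_p$.  It cannot omit both $c_0$ and $c_{p+1}$, for it would form an
$M_{III}$ with the rows $P_i$, and (F1) would give $z\in S$.  If it omits one of them, it
can replace $Y$ or $Z$, so $S\subseteq R$.  If it contains both, then it contains
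$Y\cap Z$, which lies between them in any consecutive-ones ordering of $\{Y,Z,R\}$.

(b) Let $c_i,\ldots,c_j$ be a maximal run of base columns in $S$.  If $1\leq i$ and
$j\leq p$, then $S,P_{i-1},\ldots,P_j$ form a shorter $M_{III}$ with apex $z$.  Otherwise,
by symmetry, $i=0$ and $j<p$.  If $j=0$, then $S,P_0,Y$ form $M_I(3)$ on $z,c_0,c_1$,
which is impossible.  So $Y,S,P_0,\ldots,P_j$ form an $M_{II}$ of length $j$ with apex $z$.

(c) We get $S\subseteq Y\cap Z$ from (F1) or (F2).  By (F3), $c_2$ separates $P_0$ from
$S$, so they are disjoint.  Symmetrically, $S$ misses $P_p$.  If $S$ met $P_i$ with
$0<i<p$, then (F4) would give $z\in S\subseteq P_{i-1}\cup P_i\cup P_{i+1}$. \qed
\end{proof}

The next lemma is a matrix counterpart of the connection between shallow terminals and
modules found by Cao and Marx~\cite{CM15}.

\begin{lemma}\label{lem:apex}
Every row containing the apex $z$ of an arch contains a base column.  If the arch is a
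shortest one with apex $z$, every such row contains $c_1,\ldots,c_p$.
\end{lemma}
\begin{proof}
The second statement follows from the first and Lemma~\ref{lem:arch}(b).  Take a shortest
arch for which the first fails.  Call a row {\em loose} if it contains no base column.
Let $X$ be the set of columns that lie in a loose row and can serve as apex with the same
rows and base.  Then $X\neq\emptyset$.  Let $D$ be any loose row that meets $X$.  By
Lemma~\ref{lem:arch}(c), $D\subseteq X$.

Suppose that a row $S$ that is not loose contains $x\in D$ and omits $x'\in D$.  By
Lemma~\ref{lem:arch}(b) with apex $x$, and our choice of the arch, $S$ contains
$c_1,\ldots,c_p$.  By Lemma~\ref{lem:arch}(a) with apex $x'$, it omits $c_0$ and
$c_{p+1}$.  So $S$ and the rows $P_i$ form an $M_{III}$ with apex $x$.  Applying
Lemma~\ref{lem:arch}(c) to this arch gives $D\subseteq S$, a contradiction.

Hence every row that overlaps $D$ is again a loose row that meets $X$.  Since the overlap
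graph is connected, every row is loose.  But $Y$ is not. \qed
\end{proof}

\begin{lemma}\label{lem:witness}
If $R$ and $S$ overlap, a column of maximum degree in $R\setminus S$ is a core column.
\end{lemma}
\begin{proof}
Suppose that such a column $z$ is an apex, and take a shortest arch for it.  By
Lemma~\ref{lem:apex}, $c_1$ and $c_p$ lie in $R$ and have higher degree than $z$.  So they
lie in $S$, and Lemma~\ref{lem:arch}(a) gives $S\subseteq R$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:hole}
Suppose that rows $H_i$ and columns $h_i$ form an $M_I(k)$ in $M$, with
$h_i,h_{i+1}\in H_i$.  Then every core column lies in some $H_i$, and no two rows together
contain every $h_i$.
\end{lemma}
\begin{proof}
We have $k\geq5$.  No row contains $h_{i-1}$ and $h_{i+1}$ without $h_i$, as that would
give $M_I(3)$.  Let $U=\bigcup_i H_i$.  By (F4), a row containing every $h_i$ contains
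$U$, and a row containing no $h_i$ is inside $U$ or disjoint from it.

Call a row {\em outer} if it contains $U$ or is disjoint from $U$.  Let $S$ be any other
row, and suppose that $s\in S\setminus U$.  Then $S$ contains some but not all $h_i$.  A
maximal run of them in $S$, with its two distinct neighbors, is the base of an $M_{III}$
with $Y=S$ and apex $s$.  By Lemma~\ref{lem:apex}, $s$ is in no row disjoint from $U$.  By
Lemma~\ref{lem:arch}(a), it is in every row containing $U$.  As this holds for all
$s\in S\setminus U$, no outer row overlaps $S$.  The overlap graph is connected and $H_0$
is not outer, so there are no outer rows.  Therefore every column outside $U$ is an apex,
and no row contains every $h_i$.

Suppose that $R\cup S$ contains every $h_i$.  Then $S$ omits two consecutive ones, so $R$
has a maximal run $h_{a+1},\ldots,h_b$ of at least two.  The distinct columns $h_a$ and
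$h_{b+1}$ lie in $S$.  By (F4) for $H_a,R,H_b$, we have $R\subseteq S$.  So $S$ contains
every $h_i$, a contradiction. \qed
\end{proof}

The first half of the next proof uses Tucker's device of complementing
rows~\cite{Tuck71}; it also follows from Safe's list of obstructions~\cite{Safe20}.

\begin{lemma}\label{lem:circular}
$M[C]$ has a circular-ones ordering.
\end{lemma}
\begin{proof}
Suppose not.  Complementing a row does not change the circular-ones orderings.  Fix
$w\in C$ and complement the rows of $M[C]$ that contain it.  The result has a Tucker
submatrix $T$, and $T$ together with the zero column $w$ has no circular-ones ordering.
So $T$ has $k\geq5$ rows.  If $T$ is $M_{II}$ or $M_{III}$, complementing its rows $Y$ and
$Z$ produces an $M_I(k)$ in whose rows $z$ is a zero column.  In every case, $M[C]$ has a
submatrix $N$ that is obtained from $M_I(k)$ and a zero column by complementing some rows.

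Since $N$ has no circular-ones ordering, it has a Tucker submatrix.  This is an $M_I(j)$
with $j\geq5$, because $M[C]$ contains no arch.  Its rows have at least three 0's, while a
complemented row of $N$ has only two.  So it uses only uncomplemented rows, and it needs
all $k$ of them.  Thus $N$ is $M_I(k)$ with a zero core column, contrary to
Lemma~\ref{lem:hole}. \qed
\end{proof}

\subsection{Assigning arcs to the rows}

We do not compute $C$.  A few core columns from each row will suffice.  To select them we
compare columns lexicographically, with the rows sorted by size, as Dahlhaus does in his
algorithm for overlap components~\cite{Dahl00}.

\begin{definition}
For $u\in R$, let $\far(R,u)$ be the lexicographically greatest column of $R$, where the
rows are read from largest to smallest, and each row larger than $R$ that contains $u$ is
complemented.  Let $a(R)=\far(R,u)$ for an arbitrary $u\in R$, and let
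$b(R)=\far(R,a(R))$.
\end{definition}

\begin{lemma}\label{lem:ends}
Let $M$ be reduced and locally consecutive.  Then $a(R)$ and $b(R)$ are core columns.  If
a row $S\succ R$ meets $R$, it contains one of them, and if it contains both, it contains
$R$.
\end{lemma}
\begin{proof}
Call $S\cap R$ a {\em trace} if $S$ overlaps $R$.  In a consecutive-ones ordering of $R$
and up to three rows that overlap it, their traces are proper prefixes or suffixes of $R$,
and two are comparable under inclusion exactly when they are of the same kind.  So
comparability is an equivalence relation on all traces, it has at most two classes, and
traces from different classes are disjoint or have union $R$.  The traces of one class and
the complements in $R$ of those of the other therefore form a chain.  Hence we can order
$R$ so that every trace is a prefix or a suffix.

Each larger row meets $R$ in a prefix or suffix, possibly empty or all of $R$.  These rows
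cut $R$ into consecutive {\em blocks}.  As we move from block to block away from $u$, the
set of larger rows that distinguish the current column from $u$ strictly grows, so the
column increases in the order that defines $\far(R,u)$.  If there are several blocks,
$\far(R,u)$ thus lies in an end block that does not contain $u$.  So one of $a(R),b(R)$ is
in the first block and the other is in the last.  This proves the second statement.

Suppose that $z\in\{a(R),b(R)\}$ is an apex, and take a shortest arch for it.  By
Lemma~\ref{lem:apex}, $c_1$ and $c_p$ are in every row that contains $z$.  By symmetry, we
may assume that $z$ is in the first block and that $c_1$ precedes $c_p$.  If $c_1$ were in
the first block, it would have been preferred to $z$.  So some row $S\succ R$ has a suffix
trace that contains $c_1$ but not $z$.  This trace also contains $c_p$, and
Lemma~\ref{lem:arch}(a) gives $S\subseteq R$, a contradiction. \qed
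\end{proof}

\begin{algo}\label{alg:arcs}
Assign an arc $I_R$ to each row $R$ of a reduced matrix, or fail.
\begin{tabbing}
bui\=ldA\=rcs($M$) \\
\> Let $W$ consist of $a(R)$ and $b(R)$ for all rows $R$. \\
\> For each edge $RS$ of a spanning tree of the overlap graph \\
\>\> add to $W$ a column of maximum degree in $R\setminus S$ and one in $S\setminus R$. \\
\> If $M[W]$ has a consecutive-ones ordering \\
\>\> append a dummy zero column to it and read it cyclically. \\
\> Otherwise find a circular-ones ordering of $M[W]$; \\
\>\> fail if there is none, or if some row contains $W$. \\
\> Place the ordered columns, called points, at unit spacing on a circle. \\
\> Let $I_R$ be the arc of the run $R\cap W$, extended at both ends by $\epsilon_R$, \\
\>\> where $0<\epsilon_R<1/2$, and $\epsilon_R<\epsilon_S$ whenever $R\prec S$.
\end{tabbing}
\end{algo}

We regard clockwise as rightward, and write $I_R=[l(R),r(R)]$.  All endpoints are
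distinct.  Two arcs meet exactly when they share a point of $W$.

The algorithm takes linear time on every reduced matrix.  To evaluate $\far(R,u)$ for all
rows, group them by $u$ and mark the rows containing $u$ once for each group.  Two columns
are then compared in $O(1)$ time by Lemma~\ref{lem:diff}.  For the tree edges, sort each
row by decreasing column degree and root the tree.  If $R$ is the parent of $S$, mark $S$
and scan $R$ up to its first unmarked column, which takes $O(|S|)$ time.  Then mark each
parent once and scan its children.  The rest follows from Lemma~\ref{lem:known}.

\begin{lemma}\label{lem:model}
If $M$ is reduced and locally consecutive, Algorithm~\ref{alg:arcs} does not fail.  Its
ordering extends to a circular-ones ordering $\sigma$ of $C$ (and the dummy column, if
any), and the following hold.
\begin{enumerate}
\item[(a)] No two rows together contain all the points.
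\item[(b)] $I_R$ meets $I_S$ if and only if $R$ meets $S$.  If $R\subset S$, then
$I_R\subset I_S$.
\item[(c)] If $R$ and $S$ overlap, then they overlap in $M[C]$.  If, moreover, $R$ is the
one on the left in $\sigma$, the endpoints occur in the order $l(R),l(S),r(R),r(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:witness} and~\ref{lem:ends}, $W\subseteq C$, rows that meet share a
column of $W$, and rows that overlap still do so in $M[C]$.  Also, $M[W]$ has a connected
overlap graph.

If $M[C]$ has a consecutive-ones ordering, then its restriction to $W$ is the computed
ordering, up to reversal, by Lemma~\ref{lem:unique}.  The dummy column gives (a).

Otherwise, take $\sigma$ from Lemma~\ref{lem:circular}.  Every gap of $\sigma$ is spanned.
Since $M[C]$ contains an $M_I$, no two rows cover $C$, by Lemma~\ref{lem:hole}.  By
Lemma~\ref{lem:cover}, there is a cycle of $j\geq5$ rows in which exactly the consecutive
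ones meet.  These meet in $W$, so $M[W]$ contains $M_I(j)$.  The algorithm therefore takes
its second branch.  Lemma~\ref{lem:hole} gives (a), and the algorithm does not fail.  Now
fix $w\in W$ and complement the rows of $M[W]$ that contain $w$.  By (a), overlapping rows
still overlap.  The columns remain distinct, and $w$ is the only zero column.  Cutting any
circular-ones ordering at $w$ gives a consecutive-ones ordering of this matrix.  By
Lemma~\ref{lem:unique}, the computed ordering is the restriction of $\sigma$, up to
reflection.

Part (b) is now immediate.  In (c), the first and last points of $R$ are no farther right
than those of $S$, respectively.  If $R\prec S$, Lemma~\ref{lem:ends} supplies a point in
$R\setminus S$, so $l(R)$ precedes $l(S)$, and $r(R)$ precedes $r(S)$ because
$\epsilon_R<\epsilon_S$.  The case $S\prec R$ is symmetric. \qed
\end{proof}

\begin{definition}\label{def:blocking}
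A set $\mF$ of rows is {\em blocking} if either
\begin{enumerate}
\item its arcs cover the circle; or
\item for some $Y,Z\in\mF$, possibly equal, and some column $z\in Y\cap Z$ of $M$, the
arcs of the rows of $\mF$ that omit $z$ cover $I_Y\cap I_Z$.
\end{enumerate}
Let $\mu$ be the least size of a blocking set, or $\infty$ if there is none.
\end{definition}

\begin{lemma}\label{lem:blocking}
Whenever Algorithm~\ref{alg:arcs} returns arcs, every conflict is blocking.  If $M$ is
locally consecutive, then also every blocking set is a conflict.
\end{lemma}
\begin{proof}
Suppose that $\mF$ is not blocking.  Cut the circle at a position that its arcs miss, so
that they become intervals.  For each column $z$ in a row of $\mF$, the intersection of
the intervals of the rows of $\mF$ containing $z$ equals $I_Y\cap I_Z$ for two of them.
Put $z$ at a position there that is in no other interval of $\mF$.  Put all remaining
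columns at the cut.  This is a consecutive-ones ordering of $\mF$.

Now let $M$ be locally consecutive and let $\mF$ be blocking.  If $\mF$ covers the circle,
or spans every gap of $\sigma$, it is a conflict by Lemmas~\ref{lem:cover}
and~\ref{lem:model}(a).  Otherwise, cutting $\sigma$ gives a consecutive-ones ordering of
$\mF$ on $C$.  Take $z,Y,Z$ as in the definition.  By Lemma~\ref{lem:model},
$I_Y\cap I_Z$ is a nonempty arc, and after renaming we may assume that it is
$[l(Y),r(Z)]$.  Let $P_0,\ldots,P_p$, from left to right, be a minimal cover of it by rows
of $\mF$ that omit $z$.

By Lemma~\ref{lem:model}(b), consecutive rows $P_i$ overlap.  Also, $P_0$ meets $Y$ and is
not a subset of it, since its arc contains $l(Y)$.  As $z\in Y\setminus P_0$, they overlap,
and $P_0$ is on the left in $\sigma$, by Lemma~\ref{lem:model}(c).  Likewise $P_p$
overlaps $Z$ on the right.  So $\{Y,P_0,\ldots,P_p,Z\}$ has a connected overlap graph in
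$M[C]$.  Suppose that these rows had a consecutive-ones ordering of all columns of $M$.
By Lemma~\ref{lem:unique}, we may assume that it orders their Venn classes on $C$ as
$\sigma$ does.  Then $P_0$ has a column to the left of $Y$, and $P_p$ has one to the right
of $Z$.  The union of the rows $P_i$ is consecutive, so it contains $z$, a
contradiction. \qed
\end{proof}

\subsection{Finding a smallest blocking set}

A separate greedy cover for each column would be too slow.  Instead, we reduce the problem
to $O(size(M))$ distance queries among intervals.  Such queries are known to take constant
time~\cite{CLSS98}; we include an argument for the case we need.

\begin{lemma}\label{lem:mu}
Given arcs returned by Algorithm~\ref{alg:arcs} on any reduced matrix, we can, in linear
time, either conclude that $\mu\leq4$, or find a smallest blocking set and a smallest
cover of the circle, when they exist.
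\end{lemma}
\begin{proof}
For all points at once, radix sort the arcs through each point by left endpoint and by
right endpoint.

{\em Covers of the circle.}  Suppose that there are $N$ points, and choose one that lies
in the fewest arcs, say $d$.  Starting from each of these arcs, repeatedly add the arc
through the current last point that reaches farthest right, until the circle is covered or
no progress is made.  One of these greedy runs gives a smallest cover, if there is a cover.
The time is $O(dN)=O(size(M))$.  If four arcs cover the circle, stop.  From now on, the
arcs that meet a given arc can be treated as intervals on a line.

{\em Short covers for a column.}  For each column $z$ of $M$, compute the intersection
$J_z$ of the arcs of its rows.  If it is empty, two of these arcs are disjoint and
$\mu\leq2$.  Otherwise $J_z=[l(Y_z),r(Z_z)]$ for some rows $Y_z,Z_z$ containing $z$.  Let
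$x_z$ and $x'_z$ be its first and last points.  Among the rows that omit $z$, let $A_z$ be
the one whose arc contains $l(Y_z)$ and reaches farthest right.  Define $B_z$
symmetrically at $r(Z_z)$.

To find the rows $A_z$, keep the arcs through a point $x$ in a linked list, in decreasing
order of right endpoint, and delete them in decreasing order of left endpoint.  Just before
we delete an arc $I_Y$ whose first point is $x$, the list holds the arcs containing
$l(Y)$.  For each $z$ with $Y_z=Y$, mark the rows containing $z$ and scan to the first
unmarked one.  This takes time proportional to the degree of $z$.

If $A_z$ or $B_z$ does not exist, no blocking set uses $z$, and we discard $z$.  If their
arcs cover $J_z$, then $\mu\leq4$ and we stop.  Otherwise the last point of $A_z$ precedes
the first point of $B_z$.  Hence the following holds, as does its mirror image.
\begin{quote}
$(*)$ An arc containing $l(Y_z)$ belongs to a row that omits $z$ if and only if its last
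point precedes $x'_z$.
\end{quote}

{\em Candidates.}  For each remaining $z$, consider the pair $(Y,Z)=(Y_z,Z_z)$ and all
pairs $(Y,Z)=(R,R)$ with $z\in R$.  For each pair, let $A$ be an arc containing $l(Y)$
whose last point $u$ is as far right as possible while preceding $x'_z$.  Let $B$ be an
arc containing $r(Z)$ whose first point $v$ is as far left as possible while following
$x_z$.  Discard the pair unless both exist and meet $J_z$.  Then their rows omit $z$, by
$(*)$, and $u$ precedes $v$.  The {\em candidate} for the pair consists of $Y,Z,A,B$ and a
smallest cover of $[u,v]$ by arcs not containing $l(Y_z)$, if there is one.  The rows of
these arcs omit $z$, so every candidate is blocking.

Conversely, take a blocking set of the second kind, consisting of $Y$, $Z$ and a cover of
$I_Y\cap I_Z\supseteq J_z$.  If $Y\neq Z$, or if the cover is not a minimal cover of
$J_z$, replace $(Y,Z)$ by $(Y_z,Z_z)$ and pass to a minimal cover of $J_z$.  This does not
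enlarge the set.  Now $(Y,Z)$ is one of our pairs.  Only the first arc of the cover
contains $l(Y_z)$, and this arc also contains $l(Y)$.  By $(*)$, its last point precedes
$x'_z$, so $A$ exists and can replace it.  Likewise $B$ can replace the last arc.  The
other arcs cover $[u,v]$.  So the candidate for this pair is no larger than the given set.

{\em Evaluating the candidates.}  There are $O(size(M))$ pairs.  For each point, record
the arc that starts farthest left among those with that last point.  A scan along $Y$ then
tabulates $A$ for every possible value of $x'_z$, in $O(|Y|)$ time.  We treat $B$
symmetrically.

For each row $R$ and each point $u\in R$, let $f_R(u)$ be the rightmost point of $R$
reached by an arc that contains $u$ but not $l(R)$, or $u$ if there is no such arc.  All
these values are obtained from suffix maxima in the lists sorted by left endpoint.  The
cover of $[u,v]$ required above has as many arcs as it takes iterations of $f_{Y_z}$ to
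get from $u$ to $v$ or beyond.

The function $f_R$ is nondecreasing, and $f_R(u)\geq u$.  Regard it as the parent function
of a forest whose roots are its fixed points.  Each tree occupies consecutive points, and
within a tree the depth does not increase from left to right.  If $u$ and $v$ are in
different trees, there is no cover.  Otherwise, let $u'$ be the ancestor of $u$ at the
depth of $v$.  The answer is the difference of the depths of $u$ and $v$, plus one if $u'$
precedes $v$.  A depth-first traversal that keeps the current root path in an array answers
each query in $O(1)$ time.  The forests have $O(size(M))$ nodes in all.  We list the arcs
only for the best candidate, and compare it with the smallest cover of the circle. \qed
\end{proof}

\begin{theorem}\label{thm:matrix}
If $M$ does not have the consecutive-ones property, a Tucker submatrix with at most
$\max\{\tau(M),4\}$ rows can be found in $O(size(M))$ time.
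\end{theorem}
\begin{proof}
Apply Algorithm~\ref{alg:arcs} and Lemma~\ref{lem:mu} to each reduced matrix.  If the
algorithm fails or $\mu\leq4$, that matrix is not locally consecutive, by
Lemmas~\ref{lem:model} and~\ref{lem:blocking}.  If $\mu\geq5$, it is locally consecutive
by the first part of Lemma~\ref{lem:blocking}.  By the second part, its blocking sets are
then exactly its conflicts.

This tests whether $\tau(M)\leq4$ in linear time, and gives a smallest conflict if the
answer is no.  If the answer is yes, Lemma~\ref{lem:search} gives a conflict of at most
four rows.  Lemma~\ref{lem:known} extracts a Tucker submatrix from the conflict. \qed
\end{proof}

\section{Finding a Smallest Lekkerkerker-Boland Subgraph}

Lindzey and McConnell~\cite{LM13} showed that the rows of a Tucker submatrix of the clique
matrix of a chordal graph extend to an LB subgraph by adding three vertices.  They also
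showed that this can fail in other graphs.  We use their clique-tree argument, and observe
that a failure yields a short hole.

\begin{lemma}\label{lem:convert}
Let $M$ be the clique matrix of a graph $G$, and let $h(G)$ be the length of a shortest
hole.  Then $\lambda(G)=\min\{h(G),\tau(M)+3\}$.  Given a Tucker submatrix with $k$ rows,
an LB subgraph with at most $k+3$ vertices can be found in $O(n+m+size(M))$ time.
\end{lemma}
\begin{proof}
Let $K_1,K_2,K_3$ be three columns of least degree in the Tucker submatrix, and let $N_i$
be the set of its rows that have a 0 in $K_i$.  Inspection of the five types shows that
$G[N_i]$ is connected and that $N_i$ meets both of the other two cliques.

Suppose that each $K_i$ has a vertex $s_i$ with no neighbor in $N_i$.  In an interval model
of the $k$ rows and $s_1,s_2,s_3$, the intervals of $N_i$ would form one interval that
misses $s_i$ and meets the other two.  So each $s_i$ would have the strictly smallest right
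endpoint or the strictly largest left endpoint of the three.  This is impossible, so these
vertices contain an LB subgraph, which Lemma~\ref{lem:known} finds.

Suppose instead that every vertex of some $K_i$ has a neighbor in $N_i$.  If
$G[K_i\cup N_i]$ had a clique tree, the cliques meeting $N_i$ would form a subtree that
excludes $K_i$.  A vertex of $K_i$ that is absent from the next clique toward this subtree
would have no neighbor in $N_i$.  So $G[K_i\cup N_i]$ has a hole, and any such hole has at
most $|N_i|+2\leq k+1$ vertices.

It remains to show that an LB subgraph $H$ that is not a hole has at least $\tau(M)+3$
vertices.  Its clique matrix is a submatrix of $M$ without the consecutive-ones property.
The rows of its three simplicial vertices have a single 1 there, so the other rows form a
conflict. \qed
\end{proof}

\subsection{Chordal graphs}

For a chordal graph, $\lambda(G)=\tau(M)+3$, so Theorem~\ref{thm:matrix} leaves only the
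case $\tau(M)=3$.  We can settle it because we may now spend $O(1)$ time on each pair of
rows that meet.

Delete repeated rows and root a clique tree.  Each row $R$ is a subtree; let $t(R)$ be its
top node.  In this subsection, we order the rows by increasing depth of $t(R)$, breaking
ties by decreasing cardinality.  Let $\mE(R)$ be the set of earlier rows that meet $R$.
All of them contain $t(R)$, and none is a subset of $R$.  Let $\mO(R)\subseteq\mE(R)$
consist of those that overlap $R$; the others contain $R$.  Note that
$\sum_R|\mE(R)|\leq m$.

The rows of a three-row conflict overlap pairwise.  So if $R$ is the last of them, the
other two are in $\mO(R)$.

\begin{definition}
For $A\in\mO(R)$, let $A^-=R\setminus A$ and $A^+=A\setminus R$.  Rows $A,B\in\mO(R)$ are
{\em aligned} if $A^-,B^-$ are comparable under inclusion and so are $A^+,B^+$.  They are
{\em opposed} if $A^-\cap B^-=A^+\cap B^+=\emptyset$.
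\end{definition}

\begin{lemma}\label{lem:triples}
For $A,B\in\mO(R)$, the set $\{A,B,R\}$ is a conflict if and only if $A$ and $B$ are
neither aligned nor opposed.  If $\tau(M)>3$ and $|\mO(R)|>3$, then $\mO(R)$ splits into
at most two classes, with rows aligned within a class and opposed across classes.
\end{lemma}
\begin{proof}
The three rows share $t(R)$.  They therefore contain $M_{III}(3)$ exactly when $A^-,B^-$
meet and $A^+,B^+$ are incomparable.  They contain $M_I(3)$ exactly when $A^+,B^+$ meet
and $A^-,B^-$ are incomparable.  Since comparable nonempty sets meet, the first statement
follows.

Suppose that $\tau(M)>3$.  Three pairwise opposed rows would contain $M_{III}(3)$, so it
suffices to show that alignment is transitive.  Suppose that $D$ is aligned with two
opposed rows $A$ and $B$.  Then $D^-\supseteq A^-\cup B^-$ and $D^+\supseteq A^+\cup B^+$.
A further column of $D^+$, with $t(R)$ and columns of $A^-$ and $B^-$, would give
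$M_{III}(3)$ on $A,B,D$.  A further column of $D^-$, with columns of $A^+$ and $B^+$,
would give $M_I(3)$.  So both inclusions are equalities, and each of $A,B,D$ is determined
by the other two.

Any fourth row of $\mO(R)$ is aligned with $A$ or $B$, say $A$, and hence with $D$.  By
what we have just shown, it equals $D$ if it is aligned with $B$, and it equals $A$ if it
is opposed to $B$.  Since the rows are distinct, $|\mO(R)|=3$. \qed
\end{proof}

\begin{lemma}\label{lem:three}
For the clique matrix $M$ of a chordal graph, we can decide whether $\tau(M)=3$ in
$O(n+m)$ time.
\end{lemma}
\begin{proof}
{\em Counting intersections.}  We first compute $|A\cap R|$ for all $R$ and
$A\in\mE(R)$, or else conclude that $\tau(M)=3$.  For $x\in R$, let $\miss(x)$ be the set
of rows of $\mE(R)$ that omit $x$.  Its size is the difference between the positions of
$R$ in the sorted lists of columns $t(R)$ and $x$.  Its members are the rows earlier than
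$R$ on which these columns differ, so Lemma~\ref{lem:diff} lists them in order.

Choose $e\in R$ with $|\miss(e)|$ maximum, and mark the rows of $\miss(e)$.  Divide the
columns $x\in R$ with $\miss(x)\neq\emptyset$ into two groups, according to whether the
first member of $\miss(x)$ is marked.  Sort each group by increasing $|\miss(x)|$ and put
$t(R)$ at its front.  For each two successive columns of a group, list the rows earlier
than $R$ on which they differ.  The positions at which a row $A$ is listed tell us how many
columns of the group it omits.  This gives $|A\cap R|$.

If more than $|\mE(R)|+3|R|$ entries are listed for $R$, stop and answer yes.  To justify
this, suppose that $\tau(M)>3$.  If $|\mO(R)|\leq3$, there are at most $3|R|$ entries.
Otherwise Lemma~\ref{lem:triples} applies.  The sets $A^-$ form a chain within each class
and are disjoint across classes.  So each $\miss(x)$ lies in one class, the sets
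$\miss(x)$ within a class form a chain, and $\miss(e)$ is an entire class.  The groups
then correspond to the classes, and each row is listed at most once.

{\em Testing pairs.}  We now know each $\mO(R)$.  Any $A,B\in\mO(R)$ meet, so we know the
size of their symmetric difference, and
\[
|A\triangle B|=|A^-\triangle B^-|+|A^+\triangle B^+|.
\]
They are aligned exactly when this equals
$\bigl||A^-|-|B^-|\bigr|+\bigl||A^+|-|B^+|\bigr|$, and opposed exactly when it equals
$|A^-|+|B^-|+|A^+|+|B^+|$.

If $|\mO(R)|\leq3$, test that every pair is aligned or opposed.  Otherwise, take
$\miss(e)$ and $\mO(R)\setminus\miss(e)$ as tentative classes.  Sort each by $|A^-|$.  Test
that successive rows are aligned and, if both classes are nonempty, that their last rows
are opposed.  Repeat this with the classes sorted by $|A^+|$.  If $\tau(M)>3$, all tests
succeed.  Conversely, if they succeed, then the sets $A^-$, and likewise the sets $A^+$,
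form at most two chains with disjoint unions.  Every pair is then aligned or opposed, so
$R$ is not the last row of a three-row conflict.

For all rows together, the sorting and the retrieval of the values $|A\cap B|$ take a
constant number of radix sorts.  The total time is
$O(\sum_R(|\mE(R)|+|R|))=O(n+m)$. \qed
\end{proof}

\begin{theorem}\label{thm:chordal}
If $G$ is chordal and is not an interval graph, an LB subgraph with the minimum number of
vertices can be found in $O(n+m)$ time.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:convert} and~\ref{lem:three}, we can test whether $\lambda(G)=6$, the
least possible value, in linear time.  If so, apply Lemma~\ref{lem:search}.  Otherwise
$\tau(M)\geq4$, so Theorem~\ref{thm:matrix} returns a Tucker submatrix with exactly
$\tau(M)$ rows.  Lemma~\ref{lem:convert} turns it into an LB subgraph on
$\tau(M)+3=\lambda(G)$ vertices. \qed
\end{proof}

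\subsection{Arbitrary graphs}

The clique matrix of an arbitrary graph may be exponentially large.  We avoid this with
the following part of Cao's decomposition theorem.  The reduction to prime graphs below
also follows his paper.

\begin{lemma}\label{lem:Cao}~\cite{Cao16}
Given a prime graph, we can in $O(n+m)$ time either list all of its maximal cliques or
find an LB subgraph with at most seven vertices.
\end{lemma}

\begin{theorem}\label{thm:general}
If $G$ is not an interval graph, an LB subgraph with at most $\max\{\lambda(G),7\}$
vertices can be found in $O(n+m)$ time.
\end{theorem}
\begin{proof}
We may stop as soon as we find an LB subgraph with at most seven vertices.  Compute the
modular decomposition of $G$ in linear time~\cite{MS99}.  Its quotient graphs have linear
total size, and choosing a vertex from each child makes each quotient an induced subgraph
of $G$.

For each prime quotient $Q$, apply Lemma~\ref{lem:Cao}, and then the algorithm of
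Theorem~\ref{thm:matrix} to the clique matrix $M$ of $Q$.  If $\tau(M)$ is finite,
Lemma~\ref{lem:convert} gives an LB subgraph with at most $\tau(M)+3$ vertices.  Unless we
have stopped, $\tau(M)\geq5$, so Lemma~\ref{lem:model} applies to each reduced matrix.  The
vertices of a hole are the rows of an $M_I$, so they lie in one overlap component.  By
Lemma~\ref{lem:model}(b), their arcs cover its circle.  Conversely, a smallest cover of a
circle has at least five arcs, and it is a hole by Lemmas~\ref{lem:cover}
and~\ref{lem:model}.  So Lemma~\ref{lem:mu} also gives a shortest hole of $Q$.  By
Lemma~\ref{lem:convert}, we now have a smallest LB subgraph of $Q$, if there is one.

Consider any LB subgraph $H$ of $G$, and the lowest node of the decomposition that contains
it.  If no child contains two vertices of $H$, then $H$ occurs in the quotient of this
node, which must be prime.  Otherwise $H$ is not prime, so it is a $C_4$, and some child
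$X$ contains two opposite vertices of it.  The other two lie either in one child adjacent
to $X$, which is not a clique, or in two nonadjacent children adjacent to $X$.  The latter
requires that the quotient be prime and that $X$ lie in two of its maximal cliques.
Conversely, either configuration at a child $X$ that is not a clique yields a $C_4$.  We
can look for both in linear time, after recording, bottom up, a nonadjacent pair in each
node that is not a clique.  If we find such a $C_4$, we return it.  Otherwise we return the
smallest subgraph found in a prime quotient. \qed
\end{proof}

\end{document}
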